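\documentclass[11pt]{amsart}
\usepackage{amssymb,esint}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Meyer's problem for Gaussian data]{The Koch--Tataru space and Meyer's problem for semilinear heat equations with Gaussian data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Y. Meyer asked for the weakest critical norm whose smallness prevents blow-up for $\partial_tu-\Delta u=u^3$ in $\R^3$. We show that, for data with independent Gaussian wavelet coefficients of arbitrary variances, the answer is the $BMO^{-1}$ norm. If its expectation is small, then with high probability the solution is global, and stays global under small perturbations of the datum. If it is large, then with high probability a small perturbation blows up. The same holds for the nonlinearity $|u|^{b-1}u$ in $\R^n$, $b>\max\{1+4/n,2+2/n\}$, with an analogue of $BMO^{-1}$, and it fails for $1+2/n<b<1+4/n$. We also obtain almost sure well-posedness at the scaling critical regularity, and a universal bound for stably global solutions which needs no sign condition.
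\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{eq}
\begin{cases}
\partial_tu-\Delta u=|u|^{b-1}u \quad\text{in }\R^n\times(0,T),\\
u(\cdot,0)=f\quad\text{in }\R^n,
\end{cases}
\end{equation}
in the range $b>1+2/n$, where small positive data have global solutions \cite{Fu}. We write
$$r=b-1,\qquad \beta=1/r,\qquad q_c=nr/2,\qquad N(u)=|u|^ru .$$
For $f\in C_c(\R^n)$, let $u[f]$ be the classical solution and $T^*(f)$ its lifespan. The problem is invariant under the scaling $f\mapsto\rho^{2\beta}f(\rho\,\cdot)$, which preserves the norm of $L^{q_c}$. Data which are small in $L^{q_c}$ have global solutions \cite{We}.

Meyer \cite{Me1} proposed the case $n=b=3$ as a test of the principle that oscillation prevents blow-up. He asked for the largest critical space in which small data are global, and whether it could be $\dot B^{-1}_{\infty,\infty}$. His model was the Navier--Stokes system, which Koch and Tataru \cite{KT} had solved for small data in $BMO^{-1}$. Brandolese and Cortez \cite{BC} found blow-up from small data already in $\dot B^{-2/3}_{9,s}$, $s>3$; see also \cite{COW}. In the positive direction, Diebou and Phuc \cite{DP} recently proved global existence for small data in a capacitary space $Z_{b,b'}$, which contains the spaces used before and is optimal for nonnegative data. For such data, Takahashi \cite{Ta} also gave a norm whose smallness implies global existence and whose largeness implies blow-up.

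These optimality results do not cover the oscillating data that Meyer had in mind. We determine the optimal norm when the oscillations are random. For a dyadic cube $Q=x_Q+[0,\ell_Q)^n$ put
$$\psi^e_Q(x)=\ell_Q^{-2\beta}\psi^e\big((x-x_Q)/\ell_Q\big),\qquad 1\le e<2^n,$$
where the $\psi^e$ generate a real orthonormal basis of compactly supported wavelets, with sufficiently many derivatives and vanishing moments \cite{Me2}. A \emph{Gaussian wavelet series} is
$$f=\sum_{Q,e}a_{Q,e}\,g_{Q,e}\,\psi^e_Q,$$
where the $g_{Q,e}$ are independent standard Gaussian variables and the $a_{Q,e}$ are arbitrary real numbers. We set $a_Q=\max_e|a_{Q,e}|$.

Our norms for solutions and for data are
$$\|u\|_{X_\tau}=\max\Big\{\sup_{0<t<\tau}t^\beta\|u(t)\|_{L^\infty},\ \sup_{Q}\Big(\int_0^{\min(\tau,\ell_Q^2)}\!\!\fint_Q|u|^{b-1}dx\,dt\Big)^{\frac1{b-1}}\Big\}$$
and
$$\|f\|_{K_b}=\|e^{t\Delta}f\|_{X_\infty}.$$
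Thus $K_3=BMO^{-1}$. Note that $K_b$ measures the potential $|u|^{b-1}$, whereas $Z_{b,b'}$ measures the source $|u|^b$.

We say that $f\in C_c$ is \emph{$\eps$-stable up to time $T$} if $T^*(f+h)\ge T$ for all $h\in C_c$ with $\|h\|_{L^{q_c}}<\eps$. When $T=\infty$ we simply say \emph{$\eps$-stable}. By the comparison principle, this only has to be checked for countably many $h$.

Our main result is the following consequence of Theorems \ref{univ}, \ref{exist}, \ref{rough} and Proposition \ref{converse} below. Its constants do not depend on the coefficients or on the number of terms.

\begin{theorem}\label{main}
Let $b>\max\{1+4/n,\,2+2/n\}$, let $f$ be a Gaussian wavelet series, and put $\lambda=\E\|f\|_{K_b}$.

{\rm(i)} There are $c,\eps>0$ such that, if the series is finite and $\lambda\le c$, then $f$ is $\eps$-stable with probability at least $1-e^{-c/\lambda^2}$.

{\rm(ii)} Conversely, for all $\eps,\delta>0$ there is $C$ such that, if the series is finite and $f$ is $\eps$-stable with probability at least $\delta$, then $\lambda\le C$.

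{\rm(iii)} If the series converges in $L^1(\Omega;K_b)$, then \eqref{eq} is almost surely locally well-posed in the sense of Theorem \ref{rough}. If also $\lambda\le c$, the solution is global with probability at least $1-e^{-c/\lambda^2}$.
\end{theorem}

The theorem covers Meyer's case $n=b=3$. To see the gain in that case, take $a_Q=a$ for the subcubes of $[0,1)^3$ of side $2^{-j}$, and $a_Q=0$ otherwise. Smallness in $Z_{3,3/2}$ requires $a\lesssim2^{-j/3}$. Theorem \ref{main} places the threshold at $a\simeq j^{-1/2}$.

\begin{corollary}\label{cor1}
Let $b$ be as in Theorem \ref{main}. For finite Gaussian wavelet series $f$ the following hold.

{\rm(a)} Let $\|\cdot\|_{\mathcal Z}$ be any translation and scale invariant norm, on a subspace of $C_c$ containing $C_c^\infty$ and the wavelets, for which small data are global. Then $\E\|f\|_{K_b}\lesssim\E\|f\|_{\mathcal Z}$.

{\rm(b)} If $1\le p,s<\infty$, then $\E\|f\|_{K_b}\lesssim\|\sum a_{Q,e}\psi_Q^e\|_{\dot B^{n/p-2\beta}_{p,s}}$.

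{\rm(c)} If $b>3$, then $\E\|f\|_{K_b}\simeq\E\|f\|_{\dot B^{-2\beta}_{\infty,\infty}}$.
\end{corollary}

By (a), no admissible norm in Meyer's problem does better than $K_b$ on these data. By (b), randomization restores global existence, with high probability, in every critical Besov space with finite indices, including those where \cite{BC} found blow-up. By (c), the maximal Besov space is the right one for Gaussian data when $b>3$.

For spatially homogeneous variances we get a criterion with no constants in it, which also covers dimension two.

\begin{corollary}\label{cor2}
Let $b=3$, $n\ge2$, and let $a_0\ge a_1\ge\dots\ge0$. Take $a_{Q,e}=a_j$ if $Q\subset[0,1)^n$ and $\ell_Q=2^{-j}$, and $a_{Q,e}=0$ for $Q\not\subset[0,1)^n$. Let $f_k$ be the sum over $j\le k$.

If $\sum a_j^2<\infty$, that is, if $\E\|f\|^2_{H^{-1}}<\infty$, then \eqref{eq} is almost surely locally well-posed. Otherwise, for all $\eps,T>0$, the probability that $f_k$ is $\eps$-stable up to time $T$ tends to zero.
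\end{corollary}

Rough Gaussian data for polynomial nonlinearities were treated by Hairer, L\^e and Rosati \cite{HLR} and by Chevyrev and Mirsajjadi \cite{CM1}, using Picard expansions. See \cite{CM2} for an approach by spectral gap inequalities. These works concern subcritical regularity, which in Corollary \ref{cor2} corresponds to geometric decay of $a_j$. At critical regularity, Gabriel, Rosati and Zygouras \cite{GRZ} and Castillo and Dunlap \cite{CD} studied planar white noise with a weakly coupled absorbing nonlinearity.

The method of \cite{CD} is the closest to our existence proof. There, the comparison principle bounds the Malliavin derivative of the solution, and this gives concentration. In \eqref{eq} the sign is unfavorable, and the solution blows up for some values of the noise. We show that the solution is an odd Lipschitz function of the noise as long as it stays small in $X_\tau$. We extend this function to all values of the noise, and use concentration to recover the smallness. No expansion is needed, so $b$ may be any real number in the stated range. The resulting Theorem \ref{exist} applies to all $b>1+2/n$ and to Gaussian fields with arbitrary correlations.

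The converse rests on a deterministic fact (Theorem \ref{univ}): every $\eps$-stable datum, of any sign, satisfies $\|u[f]\|_{X_\infty}\le M(n,b,\eps)$.

\begin{remark}
Part {\rm(ii)} gives blow-up after one small bump is added to $f$. We do not claim that $f$ itself blows up. Theorem \ref{fail} shows that {\rm(i)} is false for $b<1+4/n$, so for $n\le2$ our range is sharp up to the endpoint. For general coefficients we leave open the range $1+4/n\le b\le\max\{1+4/n,2+2/n\}$.
\end{remark}

\section{Function spaces and Gaussian fields}

\subsection{Heat equations with Carleson potentials}
From now on $T$ is a power of $4$ or $\infty$, and $\D_T$ is the set of dyadic cubes with $\ell_Q^2\le T$. For $\tau\le T$, only these cubes are needed in the norm of $X_\tau$. We fix $q\in(1,q_c]$. Constants may depend on $n,b,q$ and the wavelets. Solutions and potentials are always bounded and continuous on compact time intervals, including $t=0$.

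We use the mean value inequality \cite[Chapter VI]{Li}: if $w\ge0$ is continuous and $\partial_tw-\Delta w\le0$ in the sense of distributions, then for every $p>0$
\begin{equation}\label{mv}
w(x,t)^p\le C(n,p)\,\rho^{-n-2}\int_{t-\rho^2}^t\int_{B_\rho(x)}w^p .
\end{equation}

For a scalar or vector valued function $h$, put
$$H[h]=(e^{t\Delta}|h|^q)^{1/q},\qquad \|h\|_Q=\ell_Q^{2\beta}\Big(\frac1{|Q|}\int_{\R^n}|h(y)|^qe^{-|y-x_Q|/\ell_Q}dy\Big)^{1/q}.$$
The decay of the heat kernel and Jensen's inequality give
\begin{align}
H[h](x,t)&\lesssim\ell_Q^{-2\beta}\|h\|_Q,&& x\in Q,\quad \ell_Q^2/4\le t\le\ell_Q^2,\label{H1}\\
\fint_QH[h](x,t)\,dx&\lesssim\ell_Q^{-2\beta}\|h\|_Q,&& 0\le t\le\ell_Q^2.\label{H2}
\end{align}
If $\sup_{\D_T}\|h\|_Q=1$ and $\nu=\min(1,r)$, these bounds imply $H[h]\lesssim t^{-\beta}$ and $\fint_QH[h]^r\lesssim t^{\beta\nu-1}\ell_Q^{-2\beta\nu}$. Integrating in time and using H\"older's inequality, we get
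\begin{equation}\label{H3}
\|H[h]\|_{X_T}\lesssim\sup_{Q\in\D_T}\|h\|_Q\lesssim\|h\|_{L^{q_c}} .
\end{equation}

We need three facts about the linear equation
\begin{equation}\label{lin}
\partial_tv-\Delta v=Wv .
\end{equation}
Potentials are measured by the norm
$$[W]_\tau=\max\Big\{\sup_{t<\tau}t\|W(t)\|_{L^\infty},\ \sup_Q\int_0^{\min(\tau,\ell_Q^2)}\!\!\fint_Q|W|\Big\},$$
so that $[\,|u|^r]_\tau=\|u\|_{X_\tau}^r$. The first fact is a form of Khas'minskii's lemma \cite{Kh}.

\begin{lemma}\label{FK}
There is $\kappa\in(0,1]$ such that, if $[W]_\tau\le\kappa$, every solution of \eqref{lin} satisfies $|v|\le2H[v(0)]$ for $t<\tau$.
\end{lemma}

\begin{proof}
For $t<\tau$ we have $\int_0^te^{(t-s)\Delta}|W(s)|\,ds\le C_n[W]_\tau$. Indeed, for $s>t/2$ we use the pointwise bound on $W$. For $s<t/2$ we bound the kernel by $Ct^{-n/2}e^{-|x-y|^2/4t}$ and tile $\R^n$ by dyadic cubes with $t\le\ell_Q^2<4t$.

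Let $q'=q/(q-1)$ and choose $\kappa$ with $q'C_n\kappa\le1/2$. Let $w$ solve \eqref{lin} with potential $q'|W|$ and datum $1$. On compact time intervals Duhamel's formula gives $\sup w\le1+\frac12\sup w$, so $w\le2$. H\"older's inequality in the Feynman--Kac formula gives $|v|\le w^{1/q'}H[v(0)]$.
\end{proof}

For a nonnegative sequence $Y=(Y_Q)_{Q\in\D_T}$, let
$$\|Y\|_{\rm Car}=\sup_{P\in\D_T}\Big(\frac1{|P|}\sum_{Q\subset P}Y_Q^r|Q|\Big)^{1/r}.$$
This quantity dominates $\sup_QY_Q$.

\begin{lemma}\label{disc}
Let $v$ solve \eqref{lin} for $t<\tau\le T$, with $|W|\le1/t$. Suppose that $\ell_Q^{2\beta}\fint_Q|v(x,\ell_Q^2)|\,dx\le Y_Q$ whenever $\ell_Q^2<\tau$. Then $\|v\|_{X_\tau}\lesssim\|Y\|_{\rm Car}$.
\end{lemma}

\begin{proof}
Let $x\in Q$, $\ell=\ell_Q$, $4\ell^2<t\le16\ell^2$ and $t<\tau$. By comparison, $|v(t)|\le16e^{(t-\ell^2)\Delta}|v(\ell^2)|$. Hence
$$t\,|v(x,t)|^r\lesssim\sum_{k\in\mathbb Z^n}e^{-|k|}\,Y_{Q+k\ell}^r .$$
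This bounds the first part of the norm. For the second, integrate and sum over $Q\subset P$, using $\sum_{Q\subset P}Y^r_{Q+k\ell_Q}|Q|\lesssim(1+|k|)^n|P|\,\|Y\|_{\rm Car}^r$.
\end{proof}

The third fact is a lower bound. It allows large potentials and assumes nothing outside a ball.

\begin{lemma}\label{visible}
Let $M,k>0$. If $v$ solves \eqref{lin} in $\overline{B_1}\times[0,1)$, with $0\le W\le M/t$ and $v(\cdot,0)\ge1$, then
$$\sup_{B_1\times(0,1)}t^k|v|\ge c(n,M,k)>0.$$
\end{lemma}

\begin{proof}
Let $\eta$ be this supremum, which we may assume finite. Put
$$\phi=1-|x|^2-t^{1/4},\qquad w=t^{-k}e^{-\phi/\sqrt t},\qquad \mathcal U=\{\phi>0,\ 0<t\le t_0\}.$$
In $\mathcal U$ we have $\partial_tw/w\ge\frac14t^{-5/4}-k/t$ and $\Delta w/w\le(2n+4)/t$. Choose $t_0=t_0(n,M,k)\le1/16$ so small that $\partial_tw-\Delta w\ge Mw/t$ and $\partial_t\phi-\Delta\phi\le0$ in $\mathcal U$.

The function $v+\eta w$ is a supersolution of \eqref{lin} in $\mathcal U$. It is nonnegative where $\phi=0$, and its lower limit at $t=0$ is at least $1$. So it is nonnegative in $\mathcal U$. Since $W\ge0$, it is then a supersolution of the heat equation, and therefore $v+\eta w\ge\phi$. At $(0,t_0)$ this gives $2\eta t_0^{-k}\ge1/2$.
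\end{proof}

\subsection{Gaussian fields}
Let $g$ be a standard Gaussian vector in $\R^m$. If $F$ is $L$-Lipschitz, then \cite{Le}
\begin{equation}\label{conc}
\Prob(F(g)>\E F+t)\le e^{-t^2/2L^2}.
\end{equation}
Two consequences will be used. If $F$ is also odd, then $\E|F|^p\le C_pL^p$. If $\Prob(B)\ge1/4$ and $s\ge1$, then $\Prob({\rm dist}(g,B)>Cs)\le e^{-s^2}$.

For a nonnegative sequence $\sigma$, let $\|\sigma\|_{\kk_T}$ be the infimum of the $\lambda>0$ such that
$$\|\sigma\|_{\rm Car}\le\lambda\qquad\text{and}\qquad\sum_{Q\in\D_T}e^{-\lambda^2/\sigma_Q^2}\le1 .$$
For such $\lambda$ we have $\sigma_Q\le\lambda$, and so
\begin{equation}\label{ent}
\sum_{Q\in\D_T}e^{-s^2\lambda^2/\sigma_Q^2}\le e^{1-s^2},\qquad s\ge1.
\end{equation}
It follows that $\|\cdot\|_{\kk_T}$ is a quasi-norm. H\"older's inequality in each generation and the bound $e^{-1/x^2}\le C_px^p$ show that
\begin{equation}\label{lp}
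\|\sigma\|_{\kk_T}\le C_p\|\sigma\|_{\ell^p(\D_T)},\qquad p<\infty .
\end{equation}

A \emph{finite Gaussian field} is a sum $f=f_g=\sum_{i=1}^mg_ie_i$, where the $e_i\in C_c(\R^n)$ may be vector valued. We define
$$\sigma_Q(f)=\sup_{\xi\in\R^m,\ |\xi|\le1}\|f_\xi\|_Q,\qquad\Lambda_T(f)=\|\sigma(f)\|_{\kk_T}.$$

\begin{lemma}\label{env}
Let $b>\max\{1+4/n,2+2/n\}$ and let $q$ be close enough to $1$. Then $\Lambda_\infty(f)\lesssim\|a\|_{\kk_\infty}$ for all finite Gaussian wavelet series.
\end{lemma}

\begin{proof}
Let $\mu=\min(r,2)$ and $d=n/q-2\beta$. The condition on $b$ says that $(n-2\beta)\mu>n$, so we may choose $q$ with $d\mu>n$. We have $\|\psi_R^e\|_P\lesssim w(P,R)$, where
$$w(P,R)=\min\Big\{\Big(\frac{\ell_R}{\ell_P}\Big)^d,\Big(\frac{\ell_P}{\ell_R}\Big)^{2\beta}\Big\}\exp\Big(-\frac{|x_P-x_R|}{2q\max(\ell_P,\ell_R)}\Big)\le1.$$
Therefore $\sigma_P^2\lesssim\sum_Rw(P,R)^2a_R^2$. Note that $\sum_Rw(P,R)^p\lesssim1$ whenever $dp>n$. Assume $\|a\|_{\kk_\infty}=1$.

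The embedding $\ell^\mu\subset\ell^2$ and H\"older's inequality give $\sigma_P^r\lesssim\sum_Rw^\mu a_R^r$. Fix a cube $P_0$. If $\ell_R\le\ell_{P_0}$, then, because $d\mu>n$,
$$\sum_{P\subset P_0}w(P,R)^\mu|P|\lesssim|R|\,e^{-c|x_R-x_{P_0}|/\ell_{P_0}} .$$
By the Carleson bound for $a$ on the translates of $P_0$, these $R$ contribute $O(|P_0|)$ to $\sum_{P\subset P_0}\sigma_P^r|P|$. The larger $R$ contribute at most $C\sum_{P\subset P_0}(\ell_P/\ell_{P_0})^{2\beta\mu}|P|\lesssim|P_0|$. Thus $\|\sigma\|_{\rm Car}\lesssim1$.

Next choose $\eta>0$ with $2(1-\eta)d>n$. Then $\sigma_P\le C_0\max_Rw^\eta a_R$. Since $xy\ge(x+y)/2$ for $x,y\ge1$,
$$\sum_Pe^{-2C_0^2s^2/\sigma_P^2}\le\sum_Re^{-s^2/a_R^2}\sum_Pe^{-s^2w(P,R)^{-2\eta}}.$$
For $s\ge1$ the inner sum is bounded, because $\sum_Pw^p\lesssim1$ for large $p$. By \eqref{ent}, the right side is at most $1$ when $s$ is a large constant.
\end{proof}

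\section{Semilinear parabolic equations with stable initial data}

By homogeneity, there is $c_b>0$ such that
\begin{equation}\label{mono}
N(u+z)-N(u)\ge c_b(|u|^r+z^r)z,\qquad u\in\R,\ z\ge0.
\end{equation}
Let $z\ge0$ be the difference of two solutions on $[t_0,t_0+\rho^2]$. By Jensen's inequality, $y(t)=e^{(t_0+\rho^2-t)\Delta}z(t)(x)$ satisfies $y'\ge c_by^b$. This gives the classical bound of \cite{Fu,We},
\begin{equation}\label{weis}
e^{\rho^2\Delta}z(t_0)\lesssim\rho^{-2\beta}.
\end{equation}

Fix $\chi\in C_c^\infty$ with $\chi\ge0$ and $\chi=1$ on $B_{2\sqrt n}$, and let $\chi_{x_0,\rho}=\rho^{-2\beta}\chi((\cdot-x_0)/\rho)$.

\begin{theorem}\label{univ}
Let $f\in C_c$ and $\eta>0$. Suppose that $T^*(f\pm\eta\chi_{x_0,\rho})>2\rho^2$ for all $x_0\in\R^n$ and all $\rho>0$ with $\rho^2\le T$. Then
$$\|u[f]\|_{X_T}\le M(n,b,\eta).$$
In particular, $\|u[f]\|_{X_T}\le M(n,b,\eps)$ if $f$ is $\eps$-stable up to time $4T$.
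\end{theorem}

\begin{proof}
Constants in this proof depend on $\eta$. After translating and rescaling, it suffices to bound $|u[f](0,1)|$ and $\int_0^1\int_{B_{\sqrt n}}|u[f]|^r$, assuming that $T^*(f\pm\eta\chi)>2$. By comparison, $u_s=u[f+s\eta\chi]$ exists on $[0,2]$ for $|s|\le1$. Let $|s|\le1/2$.

$\bullet$ {\bf The Carleson bound.} The function $z=u_1-u_s$ is positive for $t>0$, and $z(0)\ge\eta/2$ on $B_{2\sqrt n}$. By \eqref{mono},
$$\partial_t\log z\ge\Delta\log z+|\nabla\log z|^2+c_b|u_s|^r .$$
Take $\zeta\in C_c^\infty(B_{2\sqrt n})$ equal to $1$ on $B_{\sqrt n}$. Multiplying by $\zeta^2$ and integrating by parts, we find
$$c_b\int_0^1\!\!\int|u_s|^r\zeta^2\le\int\zeta^2\log z(1)-\int\zeta^2\log z(0)+\int|\nabla\zeta|^2 .$$
By \eqref{weis}, $\int\zeta^2\log z(1)\le\int\zeta^2z(1)\lesssim1$. Hence
\begin{equation}\label{car}
\int_0^1\!\!\int_{B_{\sqrt n}}|u_s|^r\lesssim1 .
\end{equation}

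$\bullet$ {\bf The pointwise bound.} We prove a version of the Friedman--McLeod inequality \cite{FM} in which the parameter $s$ takes the place of time. As $N$ is $C^1$, the derivative $v=\partial_su_s$ exists and solves
$$\partial_tv-\Delta v=b|u_s|^rv,\qquad v(0)=\eta\chi .$$
So $v\ge\eta e^{t\Delta}\chi\gtrsim1$ on $B_1\times[0,1]$. The function $(u,v)\mapsto|u|^{1+\beta}v^{-\beta}$ is convex and $C^1$ on $\R\times(0,\infty)$. Therefore $w=|u_s|^{1+\beta}v^{-\beta}$ satisfies, in the sense of distributions,
$$\partial_tw-\Delta w\le(1+\beta-\beta b)|u_s|^rw=0 .$$
Apply \eqref{mv} with $p=r/(1+\beta)$ and $\rho=1/2$. By \eqref{car}, $w(0,1)\lesssim1$. In terms of $y(s)=u_s(0,1)$, this reads
$$y'(s)\ge c|y(s)|^b,\qquad|s|\le1/2 .$$
If $y(0)>0$ we integrate over $[0,1/2]$, and if $y(0)<0$ over $[-1/2,0]$. As $y$ is finite, $|y(0)|^r\le2/(cr)$ in both cases.
\end{proof}

To pass from the solution back to the datum, we use the independence of the coefficients. The next result holds for every $b$.

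\begin{proposition}\label{converse}
Let $f_g$ be a finite Gaussian wavelet series. Let $u_g$ denote either $u[f_g]$ or $e^{t\Delta}f_g$. Let $\mathcal E$ be the set of $g$ for which $u_g$ exists on $[0,T)$ and $\|u_g\|_{X_T}\le M$. If $\Prob(\mathcal E)\ge\delta>0$, then $\|a\|_{\kk_T}\le C(M,\delta)$.
\end{proposition}

\begin{proof}
Constants in this proof depend on $M$ and $\delta$. We only consider $Q\in\D_T$ with $a_Q>0$. Choose $e$ with $|a_{Q,e}|=a_Q$, and let $g_Q$ and ${\bf e}_Q$ be the corresponding coordinate and unit vector. There is a ball $B_Q$ of radius $c\ell_Q\le\ell_Q$, within distance $C\ell_Q$ of $Q$, on which $\psi_Q^e$ has constant sign and $|\psi^e_Q|\gtrsim\ell_Q^{-2\beta}$. With $k=(n/2+1)/r$, define for $g\in\mathcal E$
$$U_Q(g)=\sup_{x\in B_Q,\ 0<t<\ell_Q^2}(t/\ell_Q^2)^k\,t^\beta|u_g(x,t)|\le M.$$

Suppose that $g$ and $g'=g+s{\bf e}_Q$ both lie in $\mathcal E$. Then $u_{g'}-u_g$ solves \eqref{lin} with $0\le W\le bM^r/t$ and datum $\pm sa_Q\psi^e_Q$. Lemma \ref{visible}, rescaled to $B_Q$ and used with the exponent $k+\beta$, gives
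\begin{equation}\label{line}
|s|\,a_Q\le C_1\big(U_Q(g)+U_Q(g')\big).
\end{equation}

$\bullet$ {\bf The Carleson condition.} For $g\in\mathcal E$, the function $t^{-M^r}|u_g|$ is a subsolution of the heat equation. By \eqref{mv} with $p=r$ and $\rho^2=t/2$,
$$U_Q(g)^r|Q|\lesssim\int_0^{\ell_Q^2}\!\!\int_{CQ}\frac t{\ell_Q^2}\,|u_g|^r\,dx\,dt,$$
where $CQ$ is a fixed dilate of $Q$. At each point $(x,t)$ the weights $t/\ell_Q^2$ that occur have bounded sum. Hence $\sum_{Q\subset P}U_Q(g)^r|Q|\lesssim|P|$.

Let $\eta=\delta/(4C_1)$. By \eqref{line}, the set $\{g\in\mathcal E:U_Q\le\eta a_Q\}$ meets each line parallel to ${\bf e}_Q$ in a set of diameter at most $\delta/2$. So its probability is at most $\delta/2$. Consequently
$$a_Q\le M/\eta\qquad\text{and}\qquad\E[{\bf 1}_{\mathcal E}U_Q^r]\ge\tfrac\delta2(\eta a_Q)^r .$$
Summing over $Q\subset P$, we get $\|a\|_{\rm Car}\lesssim1$.

$\bullet$ {\bf The exponential sum.} We use the second moment method for mixtures, familiar from signal detection \cite{IS}. Let $L=3C_1M$ and fix an integer $J\ge2/\delta$. Put $s_{j,Q}=jL/a_Q$. By \eqref{line}, for each $Q$ the sets $\mathcal E-s_{j,Q}{\bf e}_Q$, $1\le j\le J$, are disjoint. Define
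$$S=\sum_Qe^{-s_{J,Q}^2},\qquad\pi_Q=S^{-1}e^{-s_{J,Q}^2},\qquad R_j=\sum_Q\pi_Q\,e^{s_{j,Q}g_Q-s_{j,Q}^2/2}.$$
Then $\E R_j=1$ and, by independence, ${\rm Var}\,R_j\le\sum_Q\pi_Q^2e^{s_{j,Q}^2}\le1/S$. Therefore
$$1\ge\sum_Q\pi_Q\sum_{j=1}^J\Prob(\mathcal E-s_{j,Q}{\bf e}_Q)=\sum_{j=1}^J\E[{\bf 1}_{\mathcal E}R_j]\ge J(\delta-S^{-1/2}).$$
It follows that $S\le4/\delta^2$. As the $a_Q$ are bounded, $\sum_Qe^{-\lambda^2/a_Q^2}\le1$ for a large constant $\lambda$.
\end{proof}

\section{Semilinear parabolic equations with Gaussian initial data}

We begin with the probabilistic estimate behind all our existence results.

\begin{proposition}\label{key}
Let $f$ be a finite Gaussian field and let $G=-G\subset\R^m$. For each $g\in G$, let $v_g$ solve an equation \eqref{lin} with $|W|\le1/t$ on an interval $[0,\tau_g)$, $\tau_g\le T$. Assume that $\tau_{-g}=\tau_g$, $v_{-g}=-v_g$, and
$$|v_g-v_{g'}|\le H[f_{g-g'}]\qquad\text{for } g,g'\in G,\quad t<\min(\tau_g,\tau_{g'}).$$
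Then, for each $s\ge1$, we have $\|v_g\|_{X_{\tau_g}}\lesssim s\Lambda_T(f)$ for all $g\in G$ outside a set of probability at most $e^{-s^2}$.
\end{proposition}

\begin{proof}
By homogeneity we may assume $\Lambda_T(f)=1$.

$\bullet$ {\bf Extension.} For dyadic $\ell$, let $G_\ell=\{g\in G:\tau_g>\ell^2\}$. For each $x$, the map $\xi\mapsto H[f_\xi](x,\ell^2)$ is a seminorm. Following McShane's formula, put for all $g\in\R^m$
\begin{align*}
\bar F_\ell(x,g)&=\inf_{g'\in G_\ell}\big\{v_{g'}(x,\ell^2)+H[f_{g-g'}](x,\ell^2)\big\},\\
F_\ell(x,g)&=\tfrac12\big(\bar F_\ell(x,g)-\bar F_\ell(x,-g)\big).
\end{align*}
If $G_\ell$ is empty, put $F_\ell=0$. The function $F_\ell$ is Borel, is odd in $g$, equals $v_g(x,\ell^2)$ for $g\in G_\ell$, and satisfies
$$|F_\ell(x,g)-F_\ell(x,g')|\le H[f_{g-g'}](x,\ell^2)\qquad\text{for all }g,g'\in\R^m.$$
Let $Y_Q(g)=\ell_Q^{2\beta}\fint_Q|F_{\ell_Q}(x,g)|\,dx$. By Lemma \ref{disc}, it is enough to show that $\|Y\|_{\rm Car}\lesssim s$ with the stated probability.

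$\bullet$ {\bf Single cubes.} By \eqref{H1}, for $x\in Q$ the function $\ell_Q^{2\beta}F_{\ell_Q}(x,\cdot)$ is odd and $C\sigma_Q$-Lipschitz. Hence $Y_Q$ is $C\sigma_Q$-Lipschitz, and $\E Y_Q^p\le C_p\sigma_Q^p$ for all $p>0$. Let $L=C_2s$ with $C_2$ large. As $\sigma_Q\le1$, \eqref{conc} gives
\begin{equation}\label{p1}
\Prob(Y_Q>L)\le e^{-4s^2/\sigma_Q^2}.
\end{equation}

$\bullet$ {\bf Carleson sums.} Fix $P\in\D_T$, and let $\D_k(P)$ be the set of its subcubes of side $2^{-k}\ell_P$. By \eqref{H2},
\begin{equation}\label{gain}
2^{-nk}\sum_{Q\in\D_k(P)}|Y_Q(g)-Y_Q(g')|\lesssim2^{-2\beta k}\sigma_P|g-g'| .
\end{equation}
The function $\theta_k(y)=\min\{\max(y,2^{-\beta k}L),L\}^r$ has Lipschitz constant at most $rL^{r-1}2^{\beta k}$. By \eqref{gain},
$$Z_P=\sum_{k\ge0}2^{-nk}\sum_{Q\in\D_k(P)}\theta_k(Y_Q)$$
is $CL^{r-1}\sigma_P$-Lipschitz. Moreover,
$$\E Z_P\le\sum_{k\ge0}2^{-k}L^r+\frac C{|P|}\sum_{Q\subset P}\sigma_Q^r|Q|\lesssim L^r .$$
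So for a large constant $C_3$,
\begin{equation}\label{p2}
\Prob(Z_P>C_3L^r)\le e^{-4s^2/\sigma_P^2}.
\end{equation}

By \eqref{ent}, the union of all the events in \eqref{p1} and \eqref{p2} has probability at most $2e^{1-4s^2}\le e^{-s^2}$. Outside this union $Y_Q^r\le\theta_k(Y_Q)$ for all $Q$ and $k$, and thus $\|Y\|_{\rm Car}^r\le C_3L^r$.
\end{proof}

Fix $\eps_0>0$ with $6b(4\eps_0)^r\le\kappa$. For $h\in C_c$ let
$$\tau(h)=\sup\{t<\min(T,T^*(h)):\|u[h]\|_{X_t}\le\eps_0\}.$$
The function $t\mapsto\|u[h]\|_{X_t}$ is continuous and tends to $0$ with $t$, and a bounded solution can be continued. Hence
\begin{equation}\label{boot}
\|u[h]\|_{X_{\tau(h)}}<\eps_0\quad\Longrightarrow\quad\tau(h)=T.
\end{equation}
Up to the time $\tau=\min(\tau(h),\tau(h'))$, the difference $u[h]-u[h']$ solves \eqref{lin} with $|W|\le b(|u[h]|^r+|u[h']|^r)$. So $[W]_\tau\le\kappa/3$, and Lemma \ref{FK} yields
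\begin{equation}\label{lip}
|u[h]-u[h']|\le2H[h-h']\qquad\text{for }t<\tau .
\end{equation}

\begin{theorem}\label{exist}
Let $b>1+2/n$. There are $C,c,\eps>0$ with the following property. If $f$ is a real finite Gaussian field, $s\ge1$ and $s\Lambda_T(f)\le c$, then with probability at least $1-e^{-s^2}$ the datum $f$ is $\eps$-stable up to time $T$, and
$$\|u[f]\|_{X_T}\le Cs\Lambda_T(f)\le\eps_0/4 .$$
\end{theorem}

\begin{proof}
Since $N$ is odd, \eqref{lip} allows us to apply Proposition \ref{key} to the field $2f$, with $G=\R^m$, $v_g=u[f_g]$ and $\tau_g=\tau(f_g)$. Together with \eqref{boot}, this gives the estimate. On the same event, \eqref{lip} and \eqref{H3} give, for every $h\in C_c$,
$$\|u[f+h]\|_{X_{\tau(f+h)}}\lesssim c+\|h\|_{L^{q_c}} .$$
If $c$ and $\|h\|_{L^{q_c}}$ are small, \eqref{boot} shows that $\tau(f+h)=T$.
\end{proof}

To reach rough data we need continuous dependence on the field. Let $f$ and $f'$ be real finite Gaussian fields built on the same vector $g$. Put
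$$\tau_g=\min(\tau(f_g),\tau(f'_g)),\qquad D_g=u[f_g]-u[f'_g],\qquad\Theta(g)=\|D_g\|_{X_{\tau_g}}.$$

\begin{lemma}\label{dep}
Let $b\ge2$. There is $c>0$ such that, if $\Lambda_T(f),\Lambda_T(f')\le c$, $\rho=\Lambda_T(f-f')$ and $s\ge1$, then
\begin{equation}\label{d1}
\Prob(\Theta>Cs\rho)\le e^{-s^2}.
\end{equation}
Also, for $\varphi\in C_c^\infty$ and each $t<\min(1,T)$,
\begin{equation}\label{d2}
\Prob\big(t<\tau_g,\ |\langle D_g(t),\varphi\rangle|>C_{\varphi,T}\,s\rho\big)\le e^{-s^2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta\le2\eps_0$ be a median of $\Theta$, and let $B=\{g:\tau_g=T,\ \Theta(g)\le\theta\}$. This set is symmetric. By Theorem \ref{exist}, $\Prob(B)\ge1/3$ if $c$ is small. Consider the $\R^2$-valued field $\hat f=(f-f',\theta f')$, for which $\hat\Lambda:=\Lambda_T(\hat f)\lesssim\rho+c\theta$. We claim that
\begin{equation}\label{claim}
|D_g-D_{\tilde g}|\lesssim H[\hat f_{g-\tilde g}]\qquad\text{for }\tilde g\in B,\quad g\in\R^m,\quad t<\tau_g .
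\end{equation}

Let $u,u',\tilde u,\tilde u'$ be the solutions with data $f_g,f'_g,f_{\tilde g},f'_{\tilde g}$, and let $\Sigma$ be the sum of their absolute values. Then $\|\Sigma\|_{X_{\tau_g}}\le4\eps_0$. Put $\xi=g-\tilde g$, $v'=u'-\tilde u'$ and $z=D_g-D_{\tilde g}$. We have
\begin{align*}
\partial_tz-\Delta z&=\big(N(u)-N(\tilde u+v')\big)+v'\int_0^1\big(N'(\tilde u+\vartheta v')-N'(\tilde u'+\vartheta v')\big)d\vartheta\\
&=:W_1z+W_2v',
\end{align*}
with $|W_1|\le b\Sigma^r$ and $|W_2|\le br|D_{\tilde g}|\Sigma^{r-1}$. Hence $[W_1]_{\tau_g}\le\kappa/3$ and, by H\"older's inequality, $[W_2]_{\tau_g}\lesssim\theta$. Recall that $v'$ solves \eqref{lin} with a potential $W_3$ such that $[W_3]_{\tau_g}\le\kappa/3$.

Write $z=z_1+z_2$, where $z_1$ solves \eqref{lin} with potential $W_1$ and datum $(f-f')_\xi$. Lemma \ref{FK} gives $|z_1|\le2H[(f-f')_\xi]$. For $\alpha>3[W_2]_{\tau_g}/\kappa$, let $\bar v$ solve \eqref{lin} with potential $|W_1|+|W_2|/\alpha+|W_3|$ and datum $|f'_\xi|$. By comparison, $|v'|\le\bar v$, and then $|z_2|\le\alpha\bar v$. Lemma \ref{FK} gives $\bar v\le2H[f'_\xi]$. This proves \eqref{claim}.

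Now apply Proposition \ref{key} to $D_g$, with $G=B$ and $s=2$. We obtain $B'\subset B$ with $\Prob(B')\ge1/4$ on which $\Theta\lesssim\hat\Lambda$. By \eqref{claim} and \eqref{H3},
$$\Theta(g)\lesssim\hat\Lambda\,(1+{\rm dist}(g,B'))\qquad\text{for all }g.$$
Hence $\Prob(\Theta>Cs\hat\Lambda)\le e^{-s^2}$. For $s=1$ this implies $\theta\le C\hat\Lambda\lesssim\rho+c\theta$. If $c$ is small we conclude that $\hat\Lambda\lesssim\rho$, which proves \eqref{d1}.

Finally, \eqref{claim} and \eqref{H2} give $|\langle D_g(t)-D_{\tilde g}(t),\varphi\rangle|\le C_{\varphi,T}\,\rho\,|g-\tilde g|$. The restriction of $\langle D_g(t),\varphi\rangle$ to $B$ therefore has an odd Lipschitz extension, and it is $O(\rho)$ on a subset of $B$ of probability at least $1/4$. Measuring the distance to that subset, we obtain \eqref{d2} as before.
\end{proof}

In the next theorem all fields are built on one sequence of independent Gaussian variables. If $(f_k)$ is a Cauchy sequence for $\Lambda_T$, then $\langle f_k,\varphi\rangle$ converges in $L^2(\Omega)$ for each $\varphi\in C_c^\infty$. We denote the limit by $\langle f,\varphi\rangle$.

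\begin{theorem}\label{rough}
Let $b\ge2$, $b>1+2/n$, and let $(f_k)$ be a sequence of real finite Gaussian fields which is Cauchy for $\Lambda_T$. Suppose that $\lambda=\limsup\Lambda_T(f_k)$ is small enough. Then there are an event $\Omega_0$ of probability at least $1-e^{-c/\lambda^2}$ and, on $\Omega_0$, a classical solution $u\in X_T$ of the equation in $\R^n\times(0,T)$ such that, in probability on $\Omega_0$:

{\rm(a)} $u[f'_k]\to u$ in $X_T$ for every sequence of finite Gaussian fields with $\Lambda_T(f_k-f'_k)\to0$;

{\rm(b)} $\langle u(t),\varphi\rangle\to\langle f,\varphi\rangle$ as $t\to0$, for every $\varphi\in C_c^\infty$.

\noindent If $\lambda$ is not small, the same holds with $T$ replaced by a small $T'$, and $\Prob(\Omega_0)\to1$ as $T'\to0$. Thus the limit solution exists almost surely on a random time interval.
\end{theorem}

\begin{proof}
Choose a subsequence with $\Lambda_T(f_{k_j}-f_{k_{j+1}})\le4^{-j}$, and put $u_j=u[f_{k_j}]$. By \eqref{d1} and the Borel--Cantelli lemma, almost surely the quantity $\Theta$ for the pair $f_{k_j},f_{k_{j+1}}$ is at most $C2^{-j}$ for all large $j$.

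Let $\Omega_0$ be the event that this holds and that $\|u_j\|_{X_T}\le\eps_0/4$ for infinitely many $j$. Theorem \ref{exist} gives the bound on its probability. On $\Omega_0$, induction and \eqref{boot} show that $\|u_j\|_{X_T}\le\eps_0/2$ and $\|u_{j+1}-u_j\|_{X_T}\le C2^{-j}$ for all large $j$. So $u_j$ converges in $X_T$, and the limit $u$ is a classical solution by interior regularity.

Statement (a) follows from \eqref{d1} and \eqref{boot}, applied to the pairs $f'_k,f_{k_j}$. For (b), write
$$u(t)-f=\big(u(t)-u[f_k](t)\big)+\big(u[f_k](t)-f_k\big)+(f_k-f)$$
and test against $\varphi$. As $k\to\infty$, the first and third terms tend to zero in probability, uniformly for small $t$ by \eqref{d2}. The second tends to zero with $t$ for fixed $k$.

For the last assertion, note that a fixed finite field supported in a compact set $S$ satisfies $\sigma_Q\le C\ell_Q^{2\beta}e^{-c\,{\rm dist}(Q,S)/\ell_Q}$. By \eqref{lp} with $p$ large, $\Lambda_{T'}(f_k)\to0$ as $T'\to0$ for each $k$. The Cauchy property then gives $\limsup_k\Lambda_{T'}(f_k)\to0$ as $T'\to0$.
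\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $q$ as in Lemma \ref{env}. For finite series we have
\begin{equation}\label{equiv}
\|a\|_{\kk_\infty}\lesssim\E\|f\|_{K_b}\lesssim\Lambda_\infty(f)\lesssim\|a\|_{\kk_\infty}.
\end{equation}
The first inequality follows from Proposition \ref{converse} for the heat flow, by Markov's inequality and homogeneity. The second follows from Proposition \ref{key} with $v_g=e^{t\Delta}f_g$. The third is Lemma \ref{env}.

Now (i) is Theorem \ref{exist} with $s\simeq1/\lambda$, and (ii) follows from Theorem \ref{univ} and Proposition \ref{converse}. In (iii), the partial sums are Cauchy for $\Lambda_\infty$ by \eqref{equiv}, so Theorem \ref{rough} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
(a) All the bumps $\chi_{x_0,\rho}$ have the same norm in $\mathcal Z$. If $\E\|f\|_{\mathcal Z}$ is a small constant, the hypothesis of Theorem \ref{univ} therefore holds with a fixed $\eta$ and with probability at least $1/2$. Apply Proposition \ref{converse}, \eqref{equiv} and homogeneity.

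(b) By the wavelet characterization of Besov spaces \cite{Me2}, the right side dominates the $\ell^{\max(p,s)}$ norm of $a$. Use \eqref{lp} and \eqref{equiv}.

(c) Let $\E\sup_tt^\beta\|e^{t\Delta}f\|_{L^\infty}=1$. In Proposition \ref{converse}, the bounds for $\sup a_Q$ and for the exponential sum use only the first part of the norm of $X_T$. So $a_Q\le\lambda$ and $\sum e^{-\lambda^2/a_Q^2}\le1$ for a constant $\lambda$. At most $e^{k/2}$ cubes then have $a_Q^2>2\lambda^2/k$, and
$$2^{-nk}\sum_{Q\in\D_k(P)}a_Q^r\le\lambda^r\big((2/k)^{r/2}+e^{k/2}2^{-nk}\big),\qquad k\ge1.$$
This is summable when $r>2$, so \eqref{equiv} gives $\E\|f\|_{K_b}\lesssim1$. The reverse inequality is trivial.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Take $q=2$ and $T=1$. Let $S$ be a compact set containing the supports of all the wavelets involved. Let $\ell_P=2^{-j}$ and $|\xi|\le1$. By orthogonality, the generations $i\ge j$ of $(f_k)_\xi$ have $L^2$ norm at most $\sup_{i\ge j}a_i2^{i(1-n/2)}=a_j2^{j(1-n/2)}$. The other generations are bounded by $C\sum_{i<j}2^ia_i$. Hence
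$$\sigma_P(f_k)\lesssim\tilde a_j\,e^{-c\,{\rm dist}(P,S)/\ell_P},\qquad\tilde a_j=\sum_{i\le j}2^{i-j}a_i .$$
Monotonicity gives $(i+1)a_i^2\le\sum_ja_j^2$. So $\sum\tilde a_j^2$ and $\sup_j(j+1)\tilde a_j^2$ are both $O(\sum a_j^2)$. Since $O(2^{nj})$ cubes of generation $j$ meet $S$, it follows that $\Lambda_1(f_k)^2\lesssim\sum a_j^2$.

The coefficients of $f_{k'}-f_k$, $k'>k$, are dominated by the nonincreasing sequence $\min(a_j,a_k)$. The same argument gives $\Lambda_1(f_{k'}-f_k)^2\lesssim\sum_j\min(a_j,a_k)^2$. If $\sum a_j^2<\infty$ this tends to zero, and Theorem \ref{rough} applies.

If $\sum a_j^2=\infty$, then for every $T$ the $\kk_T$ norm of the coefficients of $f_k$ tends to infinity. Theorem \ref{univ} and Proposition \ref{converse} complete the proof.
\end{proof}

\section{Semilinear parabolic equations below the exponent $1+4/n$}

An oscillating bump can create a small mass of either sign. For independent bumps filling a ball of radius $R$, the total mass fluctuates like $R^{n/2}$, whereas \eqref{weis} only allows $R^{n-2\beta}$. This explains the exponent in the following result.

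\begin{theorem}\label{fail}
Let $1+2/n<b<1+4/n$. There are finite Gaussian wavelet series $f^a$ such that, as $a\to0$, $\E\|f^a\|_{K_b}\to0$ and $\Prob(f^a\text{ is }\eps\text{-stable})\to0$ for every $\eps>0$.
\end{theorem}

\begin{proof}
Let $\Gamma$ be the heat kernel.

$\bullet$ {\bf One block.} The space $\dot B^{-2/b}_{b,b}$ is normed by $\|e^{t\Delta}F\|_{L^b(\R^{n+1}_+)}$. It contains positive bumps, since $b>1+2/n$, and finite wavelet sums are dense in it. The odd functional $J(F)=\int_0^\infty\!\int N(e^{t\Delta}F)$ is continuous on it. So there are wavelets $\psi_1,\dots,\psi_m$ and a closed ball $\mathcal O\subset\R^m$ such that $F_\xi=\sum\xi_k\psi_k$ satisfies $J(F_\xi)\ge c$ for $\xi\in\mathcal O$.

If $a|\xi|$ is small, Fujita's Gaussian supersolution \cite{Fu} shows that $u=u[aF_\xi]$ is global, with $|u|\lesssim a|\xi|\,\Gamma(\cdot,t+1)$. For $\xi\in\mathcal O$ it follows that
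\begin{equation}\label{dom}
a^{-b}\,|e^{(t-s)\Delta}N(u(s))|\lesssim(1+s)^{-nr/2}\,\Gamma(\cdot,t+1),
\end{equation}
where $nr/2>1$. In particular $u/a\to e^{t\Delta}F_\xi$ as $a\to0$.

Let $t_1=a^{-3b}$ and $|x|\le t_1^{2/3}$. For fixed $(y,s)$, the ratio $\Gamma(x-y,t_1-s)/\Gamma(x,t_1)$ tends to $1$ uniformly in $x$, and it is at most $Ce^{|y|}$ when $s\le t_1/2$. By \eqref{dom} and dominated convergence, the Duhamel term of $u(x,t_1)$ equals $a^b(J(F_\xi)+o(1))\Gamma(x,t_1)$, uniformly in $x$ and $\xi\in\mathcal O$. Since $\int F_\xi=0$, the linear term is $O(at_1^{-1/3})\Gamma(x,t_1)=o(a^b)\Gamma(x,t_1)$. Thus for small $a$,
\begin{equation}\label{block}
u[aF_\xi](x,t_1)\ge ca^b\,\Gamma(x,t_1),\qquad|x|\le t_1^{2/3},\quad\xi\in\mathcal O .
\end{equation}

$\bullet$ {\bf Many blocks.} As $n/2<2\beta$, we can choose $R\ge t_1^2$, a fixed power of $1/a$, such that $a^{-b}t_1^{n/2}R^{n/2-2\beta}\to0$. Let $L\in[t_1,2t_1)$ be a power of $2$, let $x_i$ run through $L\mathbb Z^n\cap B_R$, and put
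$$f^a=a\sum_iF_{g_i}(\cdot-x_i),$$
with independent standard Gaussian vectors $g_i\in\R^m$. The vanishing moments give $|e^{t\Delta}f^a|\lesssim a\max_i|g_i|\,(1+t)^{-\beta-1}$. So $\E\|f^a\|_{K_b}\lesssim a\sqrt{\log R}\to0$.

Call $i$ active if $g_i=\omega_i\xi_i$ with $\xi_i\in\mathcal O$ and $\omega_i=\pm1$. With probability tending to $1$, we have $\max|g_i|\le a^{-1/2}$ and the number $A$ of active indices is at least $c(R/t_1)^n$. We work on this event and condition on everything except the signs $\omega_i$, which are then independent and uniform.

On $[0,t_1]$, the sum $\sum_iu[aF_{g_i}](\cdot-x_i)$ is $O(a^{1/2})$. At each point all its terms but one add up to $O(e^{-ct_1})$, so it solves the equation up to an error $O(e^{-ct_1})$. By Gronwall's lemma it differs from $u[f^a]$ by $O(e^{-ct_1/2})$. In particular, $|u[f^a](t_1)|\le e^{t_1}e^{t_1\Delta}{\bf 1}_{B_{2R}}$.

$\bullet$ {\bf Ordered signs.} Suppose that two sign vectors $\omega\ge\omega'$ give $\eps$-stable data $f,f'$, and let $I$ be the set of indices where they differ. Take $h=\eta\chi_{0,2R}$ with $\eta\simeq\eps$ and $\|h\|_{L^{q_c}}<\eps$. The function $z=u[f+h]-u[f']$ is a difference of global solutions, and
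$$z(t_1)\ge e^{t_1\Delta}h+u[f](t_1)-u[f'](t_1).$$
On $B_{3R}$, \eqref{block} and the Gaussian upper bound give
$$z(t_1)\ge c\eps R^{-2\beta}+ca^b\sum_{i\in I}\Gamma(\cdot-x_i,t_1)-Ce^{-ct_1^{1/3}},$$
and for small $a$ the first term absorbs the last. Outside $B_{3R}$ we have
$$e^{t_1\Delta}{\bf 1}_{B_{2R}}\lesssim R^ne^{-R^2/5t_1}\,e^{t_1\Delta}{\bf 1}_{B_{4R}} .$$
Since $R\ge t_1^2$ and $h\gtrsim\eps R^{-2\beta}{\bf 1}_{B_{4R}}$, we get $z(t_1)\ge0$ there too. We may thus apply \eqref{weis} with $t_0=t_1$ and $\rho=R$. It gives $|I|\le k:=Ca^{-b}R^{n-2\beta}$.

So the $\eps$-stable sign vectors contain no chain with more than $k+1$ elements. By Erd\H os's extension of Sperner's theorem \cite{Er}, such a subset of $\{\pm1\}^A$ has at most $(k+1)\binom A{\lfloor A/2\rfloor}$ elements. Its probability is
$$O(kA^{-1/2})=O\big(a^{-b}t_1^{n/2}R^{n/2-2\beta}\big),$$
which tends to zero.
\end{proof}

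\end{document}
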